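# Optimal Universality for PCF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abramsky, Jagadeesan and Malacaria proved that the recursive strategies of their games model are definable in PCF up to observational equivalence. We determine, for each function type $T$, exactly which fixed point combinators this requires. There is an explicit type $\rho(T)$ such that $\mathbf Y_\tau$ defines all recursive strategies on $T$ if and only if $\rho(T)$ is a retract of $\tau$. If $T$ has level $n\ge3$, then $\rho(T)$ has level $\max(2,n-2)$, and one occurrence of $\mathbf Y_{\rho(T)}$ suffices. In particular, some PCF functional of pure type 3 cannot be defined by recursion at level 1.

We also prove that $\mathbf Y_\sigma$ is definable from $\mathbf Y_\tau$ if and only if $\sigma$ is a retract of $\tau$. This refines Longley's recursion hierarchy to its exact form, a well-ordering of type $\varepsilon_0$.

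## 1 Introduction

The strongest definability result for the games model of PCF is the Universality Theorem of [AJM00]. For each type $T$ it provides a *universal term* $U_T:N\to T$, which sends the code of any recursive strategy on $T$ to the functional computed by that strategy.

PCF has a combinator $\mathbf Y_\sigma$ for every type $\sigma$, and the term $U_T$ uses recursion at types whose level is at least that of $T$. Some growth with $T$ is unavoidable, since Longley [Lon18a] showed that each level of recursion adds expressive power. The problem is then to find, for each $T$, the weakest fragment of PCF in which the Universality Theorem holds.

### Optimal Universality

Write each type as $(\sigma_1,\dots,\sigma_r)\to N$, and give it the ordinal
$$|(\sigma_1,\dots,\sigma_r)\to N|=\omega^{|\sigma_1|\oplus\cdots\oplus|\sigma_r|},$$
where $\oplus$ is the natural sum. By [Lon18b], these ordinals order the types by retraction. If $T$ has level at least 3, let $\delta$ be a largest type among the arguments of the arguments of the arguments of $T$, and put
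$$\rho(T)=(N\to\delta)\to N .$$
If $T$ has level 1 or 2, put $\rho(T)=N\to N$.

Our main result, Theorem 5.5, is that *a family of combinators $\mathbf Y_\tau$ defines every recursive strategy on $T$ if and only if some member has $|\tau|\ge|\rho(T)|$*. The least sufficient level of recursion is therefore as follows, for every type of the given level.

| level of $T$ | 1 | 2 | 3 | $n\ge4$ |
|---|---|---|---|---|
| level of recursion | 1 | 1 | 2 | $n-2$ |

The theorem is finer than this table. Recursion at $(N\to N)\to N$ is exactly what the pure type 3 needs. It is insufficient for the pure type 4, which needs $(N\to N\to N)\to N$.

Our second result, Theorem 4.3, shows that the ordinal is the exact measure of the strength of recursion: *$\mathbf Y_\sigma$ is definable from $\mathbf Y_\tau$ if and only if $|\sigma|\le|\tau|$*.

Both lower bounds come from evaluating a supposed definition on symbolic arguments. Each call that it makes is an instance of a piece of its finite text, so data must reach that call through the variables of the text. Section 3 bounds how much data those variables can carry.

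### Related Work

Universality was obtained independently by Hyland and Ong [HO00]. Related results go back to Sazonov; see [Saz07] and the account in [LN15]. Our universal term is an economical version of the interpreter of [AJM00]. The lower bounds are the main contribution.

The closest earlier work is Longley's. In [Lon18a], answering a question of Berger, he proves that $\mathbf Y$ at the pure type $k+1$ is not definable by recursion at levels $\le k$, even with oracles. This witness has level $k+3$, hence level 4 when $k=1$. Within a level, he separates recursion types of "width" $l$ from those of width $l+2$. Theorem 4.3 decides every comparison between two combinators. The functional $\Phi$ of Section 4 is his, as are the ideas of following a chain of nested calls and of using the non-existence of retractions as the obstruction.

The classification of retracts by ordinals below $\varepsilon_0$ is also Longley's [Lon18b]. Section 3 proves the variant that we need, which concerns a weaker notion of encoding. The count of variables in Section 5.2 has a precedent in Joly's study of finitely generated types of the pure $\lambda$-calculus [Jol01].

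## 2 The Model

### 2.1 Types

We use $A,B,C,D$ for finite lists of types, which play the part of products. Every type has the form $A\to N$, with $A$ empty for $N$ itself. If $\sigma=A\to N$, then $N\to\sigma$ means $(N,A)\to N$. Put
$$|(\sigma_1,\dots,\sigma_r)|=|\sigma_1|\oplus\cdots\oplus|\sigma_r|,\qquad |A\to N|=\omega^{|A|}.$$
These ordinals lie below $\varepsilon_0$, so $|A|<|A\to N|$. Natural sum is strictly monotone, and a finite natural sum of ordinals below $\omega^\alpha$ is below $\omega^\alpha$.

A type occurs at *depth* 0 in itself. If $A\to N$ occurs at depth $k$, the members of $A$ occur at depth $k+1$. The *level* of a type is the greatest depth occurring in it. A type of higher level has a larger ordinal.

### 2.2 Terms

We present call-by-name PCF by typed *ground terms* $U$ and *operands* $H$:
$$U::=n\mid\bot\mid\varphi(U)\mid\mathtt{if0}(U,U,U)\mid H(H_1,\dots,H_r),\qquad H::=z\mid\lambda\vec z.\,U\mid\mu f.\,H .$$
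Here $\varphi$ is successor or predecessor, and $\mu f.H$ stands for $\mathbf Y(\lambda f.H)$. Lists may be empty, and we suppress empty abstractions and applications. In PCF *with oracles*, $\varphi$ may be any partial function on numbers, applied strictly.

Variables bound by $\lambda$ are *$\lambda$-variables*. The types of variables bound by $\mu$ are *recursion types*. For a set $\mathcal S$ of types, $\mathrm{PCF}[\mathcal S]$ consists of the terms with all recursion types in $\mathcal S$. A subterm $x(\vec H)$ is a *call* of $x$.

A term is *normal* if every head of an application is a variable or a $\mu$-term, and every argument and every body of a $\mu$ is an abstraction. Taking the long $\beta\eta$-normal form, with the $\mathbf Y$'s treated as constants, makes any term normal without adding recursion types.

**Lemma 2.1.** *Let $\lambda\vec x.U$ be a closed normal term of type $T$. The type of each $\lambda$-variable bound in $U$ occurs at depth $\ge3$ in $T$, or at depth $\ge1$ in a recursion type.*

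*Proof.* The body of a $\mu$ binds variables whose types have depth 1 in its recursion type. An argument of a head of type $\sigma$ binds variables whose types have depth 2 in $\sigma$. Argue by induction from the root. ∎

### 2.3 The model of PCF

Terms are interpreted in the extensional games model $\mathcal E$ of [AJM00], whose elements we call *points*. A term defines a strategy if both determine the same point. By full abstraction, this is definability up to observational equivalence. We use the following facts from that paper.

**(M1)** The points of $N$ form the flat domain of numbers. The points of $A\to N$ are monotone functions, ordered pointwise. Moreover $\mathbf Yh=\bigsqcup_kh^k(\bot)$, and applying a point preserves this supremum (§4.2).

**(M2)** A closed ground term denotes $n$ if and only if it evaluates to $n$. A ground term with value $n$ in some environment has that value in some environment of definable points (§§2.10, 3.5, 3.6). These facts extend to oracles, since the strategy for an oracle is the union of those for its finite restrictions.

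**(M3)** Each strategy corresponds to a possibly infinite *evaluation tree* $\lambda\vec x.\nu$. A node $\nu$ is $\bot$, a numeral, or
$$\mathtt{case}\bigl(h(\lambda\vec z_1.\nu_1,\dots,\lambda\vec z_l.\nu_l),\ (\nu'_m\mid m\in\omega)\bigr),$$
with $h$ a variable. The value of a node obeys the evident equation, and is the supremum of the values of its finite approximants (§§3.2–3.6). For recursive strategies, the numeral or head variable at a node is a partial recursive function of the code and the address of the node, undefined at $\bot$ (§5.2).

We write $\downarrow$ for convergence to a number, and $c_m$ for the constant point with value $m$ at any type. We abbreviate $\mathtt{if0}(U,V,V)$ to $U;V$. For finite $X$, the term $[U\in X]$ returns 0 if $U$ has a value in $X$, and diverges otherwise. We often use the fact that a point of $N$ below both 0 and 1 is $\bot$.

### 2.4 Evaluation

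Evaluation contexts are given by $E::=[\,]\mid\varphi(E)\mid\mathtt{if0}(E,U,U)$. In such a context we apply the arithmetic and conditional rules, and
$$(\lambda\vec z.U)(\vec Q)\to U[\vec Q/\vec z],\qquad(\mu f.H)(\vec Q)\to H[\mu f.H/f](\vec Q).$$
We evaluate open terms as well as closed ones. Evaluation preserves values, commutes with substitution, and never takes place under a binder. If $E[V]$ converges in an environment, so does $V$. Every occurrence of a free variable in a reduct *descends* from a unique occurrence in the original term.

**Lemma 2.2 (Head Lemma).** *Suppose a ground term $W$ diverges when all its free variables are $\bot$, and converges when $x$ alone is given some other value. Then $W\to^*E[x(\vec R)]$ for some $E,\vec R$. In particular, $W$ diverges whenever $x=\bot$.*

*Proof.* By (M2), some closed instance of $W$ evaluates to a numeral. So the evaluation of $W$ ends in a numeral or at a call of a free variable. The first hypothesis excludes a numeral, and the second excludes every variable other than $x$. ∎

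**Lemma 2.3 (First Call Lemma).** *Let $W\to^*E[x(\vec R)]$, and let $\vec V$ not contain $x$. If $x(\vec V){\downarrow}$ implies $W{\downarrow}$ in every environment, then $\vec R[c_0/x]\sqsupseteq\vec V$ in every environment.*

*Proof.* Suppose $V_l(\vec w)=m$, and give $x$ the value $\lambda\vec z.[z_l(\vec w)\in\{m\}]$. Then $x(\vec V)$ converges, hence so do $W$ and $x(\vec R)$. Thus $R_l(\vec w)=m$. This remains true when $x$ is increased to $c_0$. ∎

Let $K$ be an occurrence of a subterm in a term. Its *completion* $K^*$ is obtained by replacing each variable bound by a $\mu$ outside $K$ with the $\mu$-term that binds it, innermost binder first. The $\lambda$-variables *in scope* at $K$ are those whose binders properly enclose $K$. Every free variable of $K^*$ is either one of these or free in the whole term.

**Lemma 2.4 (Instance Lemma).** *Let $W\to^*E[x(\vec R)]$, where the displayed $x$ descends from the head of a call $x(\vec P)$ in $W$. Then $\vec R=\vec P^{\,*}\theta$, for a substitution $\theta$ on the $\lambda$-variables in scope at that call.*

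*Proof.* Follow the completion of the call through the evaluation. A redex lies under no binder, so moving or copying one of its operands leaves the completions inside that operand unchanged. If the call lies in the body of a $\mu f$ being unfolded, the step performs a replacement of $f$ already made in the completion. If it lies in the body of a $\lambda\vec z$ being applied to $\vec Q$, its completion undergoes the substitution $[\vec Q/\vec z]$, and later steps substitute nothing into these $\vec Q$. At the end the call lies under no binder, and so equals its completion. ∎

## 3 Encodings

### 3.1 Retracts

Write $A\lhd B$ if there are maps $s:A\to B$ and $r:B\to A$, definable without recursion or oracles, with $r\circ s=\mathrm{id}$. In that case $(A\to N)\lhd(B\to N)$, by $y\mapsto y\circ r$ and $y\mapsto y\circ s$.

**Lemma 3.1** (Longley [Lon18b])**.** *If $|A|\le|B|$, then $A\lhd B$.*

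*Proof.* Use induction on $|B|$. The induction hypothesis gives $(C\to N)\lhd(D\to N)$ whenever $|C|\le|D|<|B|$. Sort both lists in decreasing order, so that they display the Cantor normal forms of $|A|$ and $|B|$. Treat componentwise the longest initial segment on which the ordinals agree. If this exhausts $A$, pad with $\bot$.

Otherwise the next components $\sigma=C\to N$ of $A$ and $\tau=D\to N$ of $B$ satisfy $|C|+1\le|D|$, so $(N\to\sigma)\lhd\tau$. Each remaining component of $A$ is a retract of $\sigma$. Any finite list of copies of $\sigma$ is a retract of $N\to\sigma$, by definition by cases. ∎

**Corollary 3.2.** *If $|\sigma|\le|\tau|$, then $\mathbf Y_\sigma$ is definable from $\mathbf Y_\tau$.*

*Proof.* We have $r(\bot)\sqsubseteq r(s(\bot))=\bot$, so $r((s\circ h\circ r)^k\bot)=h^k\bot$ for all $k$. By (M1), $\mathbf Y_\sigma h=r(\mathbf Y_\tau(s\circ h\circ r))$. ∎

### 3.2 The Bottleneck Lemma

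In this subsection terms may use arbitrary recursion and oracles. A definable map $s:A\to B$ is *faithful* if, for each component $A_i\to N$ of $A$, there is a definable $r_i:(B,A_i)\to N$ such that

- **(f1)** $x_i(\vec w){\downarrow}$ implies $r_i(s(\vec x),\vec w){\downarrow}$, for all $\vec x,\vec w$;
- **(f2)** $r_i(s(\vec\bot),\vec\bot)=\bot$.

Both conditions hold if $r_i(s(\vec x),\vec w)\sqsupseteq x_i(\vec w)$ always, since the value in (f2) is then below both 0 and 1.

**Lemma 3.3 (Bottleneck Lemma).** *Let $W$ be a ground term with free variables among $x:A\to N$ and $\vec a:A$, such that $x(\vec a){\downarrow}$ always implies $W{\downarrow}$. Suppose $W\to^*E[x(\vec R)]$, where the displayed $x$ descends from within an operand $S:C\to N$ of $W$ whose only free variable is $x$. Then there is a faithful $u:A\to C$ such that $S(u(\vec\bot))$ converges for $x=c_0$ and diverges for $x=\bot$.*

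*Proof.* Follow the copy of $S$ that contains the ancestor of the displayed $x$. Substitutions do not affect it, so it remains intact until the evaluation reaches a term $E_1[S(\vec Q)]$. The subterm $S(\vec Q)$ contains the ancestor, so it does not evaluate to a numeral, and the rest of the evaluation takes place inside it. Rename $x$ to $x'$ in $\vec Q$, obtaining $\vec Q'$. Then
$$S(\vec Q')\to^*E_2[x(\vec R')],\qquad\vec R'[x/x']=\vec R.\tag{1}$$
Define
$$u(\vec a)=\vec Q[c_0/x],\qquad t_{l,\vec w}=\lambda\vec z.\,(z_l(\vec w);0),\qquad r_l(\vec y,\vec w)=S[t_{l,\vec w}/x](\vec y).$$

For (f1), suppose $a_l(\vec w){\downarrow}$ and take $x=t_{l,\vec w}$. Then $x(\vec a)$ converges, hence so do $W$ and $S(\vec Q)$. Increasing $x$ to $c_0$ within $\vec Q$ gives $r_l(u(\vec a),\vec w){\downarrow}$.

For (f2), suppose $r_l(u(\vec\bot),\vec\bot){\downarrow}$. By (1), $R'_l(\vec\bot)$ converges when $x=t_{l,\vec\bot}$, $x'=c_0$ and $\vec a=\vec\bot$. By monotonicity, $R_l[c_0/x](\vec\bot)$ converges at $\vec a=\vec\bot$. But the First Call Lemma gives it the value 0 when $a_l=c_0$ and the value 1 when $a_l=c_1$, a contradiction.

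Finally, $W$ converges at $x=c_0$, $\vec a=\vec\bot$, so $S(u(\vec\bot))$ converges for $x=c_0$. It diverges for $x=\bot$ by (1). ∎

**Proposition 3.4 (Capacity).** *If $s:A\to B$ is faithful, then $|A|\le|B|$. If moreover $|A|=|B|$, then $s(\vec\bot)=\vec\bot$.*

*Proof.* Use induction on the size of $B$. Write the components of $A$ and $B$ as $A_i\to N$ and $B_j\to N$. For each $i$, let $S^i_j$ be an operand for the $j$th component of $s(\bot,\dots,x,\dots,\bot)$, with $x$ in place $i$. Put $W=r_i(\vec S^{\,i},\vec a)$.

By (f1), (f2) and the Head Lemma, $W$ evaluates to a call of $x$. This $x$ descends from within some $S^i_j$, and we *assign* $i$ to that $j$. The Bottleneck Lemma gives a faithful $u_i:A_i\to B_j$ with
$$S^i_j[c_0/x](u_i(\vec\bot)){\downarrow},\qquad S^i_j[\bot/x](u_i(\vec\bot))=\bot.\tag{2}$$
By induction, $|A_i|\le|B_j|$.

Suppose equality holds here. Then $u_i(\vec\bot)=\vec\bot$ by induction. So (2) allows us to apply the Head Lemma to $s_j(\vec x)(\vec b)$, and $s_j(\vec x)=\bot$ whenever $x_i=\bot$. In particular $s_j(\vec\bot)=\bot$. Also no $i'\ne i$ is assigned to $j$, since the first half of (2) would fail for $i'$.

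Thus for each $j$ there are two possibilities. Either the components assigned to $j$ all have ordinals below $\omega^{|B_j|}$, and so does their natural sum. Or exactly one component is assigned to $j$, its ordinal is $\omega^{|B_j|}$, and $s_j(\vec\bot)=\bot$. Summing over $j$ proves both assertions. ∎

Together with Lemma 3.1, this recovers Longley's theorem that $A\lhd B$ if and only if $|A|\le|B|$.

## 4 The Recursion Hierarchy

### 4.1 Chains of calls

Fix $\tau=B\to N$, a number $L$, and variables $g_0,\dots,g_{L-1}:(\tau,B)\to N$. Put
$$G_L=\bot,\qquad G_n=\lambda\vec a.\,g_n(G_{n+1},\vec a)\quad(n<L).$$
Let $P_0$ be a normal abstraction, possibly with oracles, whose free variables are among the $g_n$ and which equals $G_0$ in the model. Assume that

- each of its $\lambda$-variables has a type $C\to N$ with $|C|<|B|$;
- each of its recursion types $C\to N$ has $|C|\le|B|$.

We shall bound $L$ in terms of the nesting of binders in $P_0$. The reason is that a recursion through which $\vec a$ passes has no capacity to spare. Once it has made the call of $g_n$, it is a constant function at all later stages.

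Let $\gamma_n$ be the environment with $g_i=c_0$ for $i<n$ and $g_i=\bot$ for $i\ge n$. These environments increase with $n$. A *state at stage $n$* is a pair $(P,\theta)$ such that:

- $P$ is an occurrence in $P_0$ of an abstraction of type $\tau$;
- $\theta$ maps the $\lambda$-variables in scope at $P$ to operands with free variables among the $g_i$;
- $P^*\theta\sqsupseteq G_n$ whenever $g_0,\dots,g_{n-1}$ are $c_0$.

Thus $P_0$ with the empty substitution is a state at stage 0.

**Lemma 4.1 (Step Lemma).** *Let $(P,\theta)$ be a state at stage $n<L$. There are a state $(P',\theta')$ at stage $n+1$ and an occurrence $K$ in $P_0$ such that:*

1. *$K$ properly encloses $P'$, and $\theta'$ agrees with $\theta$ on the $\lambda$-variables in scope at $K$;*
2. *either $K=P$, or $K$ is a $\mu$-term enclosing $P$ and $(K^*\theta)(\vec\bot)$ diverges in $\gamma_n$ but converges in $\gamma_{n+1}$.*

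*Proof.* Let $W$ be $(P^*\theta)(\vec a)$, with $\vec a$ fresh and $c_0$ substituted for $g_0,\dots,g_{n-1}$. Then $W\sqsupseteq g_n(G_{n+1},\vec a)$. In particular $W=m$ whenever $g_n=c_m$, so $W$ diverges when all variables are $\bot$. The Head Lemma and the First Call Lemma give
$$W\to^*E[g_n(R,\vec R)],\qquad R[c_0/g_n]\sqsupseteq G_{n+1}.\tag{3}$$

Suppose this $g_n$ descends from within an operand $S:C\to N$ of $P^*\theta$ whose free variables are among the $g_i$. In $W$, substitute $\lambda k\,\vec b.\,x(\vec b)$ for $g_n$ and $\bot$ for all later $g_i$. The result satisfies the hypotheses of the Bottleneck Lemma, which yields a faithful $u:B\to C$. By Proposition 3.4,
$$|C|\ge|B|,\ \text{ and if }|C|=|B|\text{ then }S(\vec\bot)\text{ diverges in }\gamma_n\text{ and converges in }\gamma_{n+1}.\tag{4}$$

The term $P^*\theta$ is obtained from $P$ by replacing each $\lambda$-variable $z$ bound outside it with $\theta(z)$, and each variable bound by an enclosing $\mu$-term $K$ with $K^*\theta$. Each $K^*\theta$ is obtained from $K$ in the same way. By (4) and the assumption on $\lambda$-variables, the ancestor of our $g_n$ lies in no copy of any $\theta(z)$.

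It is therefore the image, in a copy of $K^*\theta$, of the head of a call $g_n(P',\vec Q)$ in $K$, where $K$ is $P$ or a $\mu$-term enclosing $P$. In the second case, (4) and the assumption on recursion types give assertion 2.

The completion of that image in $P^*\theta$ is $g_n(P',\vec Q)^*$, with $\theta$ applied to the variables in scope at $K$. By the Instance Lemma,
$$R=(P'^*\theta'')[c_0/g_0,\dots,c_0/g_{n-1}]$$
for some $\theta''$ agreeing with $\theta$ on those variables. Put $\theta'=\theta''[\vec\bot/\vec a]$. By (3), $(P',\theta')$ is a state at stage $n+1$. ∎

**Proposition 4.2.** *If abstractions and $\mu$-terms are nested at most $h$ deep in $P_0$, then $L<3^h$.*

*Proof.* Given a state $(P,\theta)$ at stage $n$, list the abstractions and $\mu$-terms containing $P$ as $K_1,\dots,K_r=P$, outermost first. Form a word of length $h$. For $j\le r$, its $j$th digit is 2 if $(K_j^*\theta)(\vec\bot)$ converges in $\gamma_n$, and 1 otherwise. The remaining digits are 0.

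Apply the Step Lemma, and let $K=K_j$. The new list also begins with $K_1,\dots,K_j$, and the terms $K_1^*\theta,\dots,K_j^*\theta$ are unchanged. Since $\gamma_n\sqsubseteq\gamma_{n+1}$, none of the first $j$ digits decreases. If $K=P$, digit $j+1$ rises from 0. Otherwise digit $j$ rises from 1 to 2.

So the word increases lexicographically at each step, and the stages $0,\dots,L$ yield $L+1$ distinct words. ∎

### 4.2 Comparing the combinators

**Theorem 4.3 (Hierarchy Theorem).** *Let $\mathcal S$ be a non-empty set of types. Then $\mathbf Y_\sigma$ is definable in $\mathrm{PCF}[\mathcal S]$ if and only if $|\sigma|\le|\tau|$ for some $\tau\in\mathcal S$. The same holds with oracles.*

*Proof.* Sufficiency is Corollary 3.2. For necessity we may take $\mathcal S$ finite, since a definition uses finitely many types. Let $\tau=B\to N$ be a largest member, and suppose $|\sigma|>|\tau|$. Then $|\sigma|\ge\omega^{|B|+1}=|N\to\tau|$. So $\mathbf Y_{N\to\tau}$ is definable in the fragment, and hence so is
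$$\Phi=\lambda g^{N\to\tau\to\tau}.\ \mathbf Y_{N\to\tau}\bigl(\lambda f\,i.\ g\,i\,(f(i+1))\bigr)\,0 .$$

Let $\lambda g\,\vec a.U$ be a normal definition of $\Phi$ in the fragment, with nesting depth $h$. By Lemma 2.1, the type $C\to N$ of any $\lambda$-variable other than $g$ occurs at depth $\ge1$ in a member of $\mathcal S$. Hence $|C|<|C\to N|\le|B|$.

Take $L=3^h$. In $\lambda\vec a.U$, replace every call $g(V,P,\vec Q)$ by nested conditionals that select $g_i(P,\vec Q)$ if $V=i<L$, and $\bot$ otherwise. This copies subterms, but does not increase the nesting of binders. The resulting normal term $P_0$ denotes $g_0(g_1(\cdots g_{L-1}(\bot)\cdots))=G_0$. This contradicts Proposition 4.2. ∎

The ordinals of types are exactly the $\omega^\alpha$ with $\alpha<\varepsilon_0$. So the combinators, up to interdefinability, form a well-ordering of type $\varepsilon_0$. By uniqueness of Cantor normal forms, $\mathbf Y_\sigma$ and $\mathbf Y_\tau$ are interdefinable only when $\sigma$ and $\tau$ differ by permuting argument lists.

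## 5 Universality

### 5.1 Universal terms

**Proposition 5.1.** *Every type $T\ne N$ has a universal term whose only recursion type is $\rho(T)$. If $T$ has level at least 3, one occurrence of $\mathbf Y_{\rho(T)}$ suffices.*

*Proof.* First let $T$ have level at least 3, and let $\delta$ be a largest type at depth 3. Call a variable of an evaluation tree $\lambda\vec x.\nu$ *local* if it is not one of $\vec x$. As in Lemma 2.1, its type $\sigma$ occurs at depth $\ge3$ in $T$. There are finitely many such types, and Lemma 3.1 gives each a retraction $(\mathrm{in}_\sigma,\mathrm{out}_\sigma):\sigma\lhd\delta$. The variables $\vec x$ will stay free in the recursion, so only local variables need be passed.

Let $b$ bound the arities of the types occurring in $T$. Give the children $\nu_j$ and $\nu'_m$ of a node the numbers $j$ and $b+1+m$. Fix a recursive pairing function $\mathrm{pr}$. The root of the tree with code $p$ is *named* $(p,0)$, and child $q'$ of the node named $(p,q)$ is named $(\mathrm{pr}(p,q),q')$.

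By (M3) there is a register machine which, started on the name $(p,q)$ of a node, runs forever if the node is $\bot$, and otherwise halts with the following output.

- The halting state says whether the node is a numeral, a call of a specified $x_i$, or a call of a local variable of a specified type $\sigma$.
- Register 1 holds $\mathrm{pr}(p,q)$.
- Register 2 holds the numeral, or the de Bruijn index of the local variable.

Let the registers be $0,\dots,\ell-1$, with the control state in register 0. A point $\xi:N\to\delta$ *represents* a node $\nu$ with local values $z_0,z_1,\dots$ if two conditions hold. Its first $\ell$ entries are constants $c_v$ listing a configuration in the run on the name of $\nu$. And $\xi(\ell+i)=\mathrm{in}(z_i)$ for each local variable in scope.

Define $J:(N\to\delta)\to N$ recursively, by cases on the control state $\xi(0)(\vec\bot)$.

- In a non-halting state, $J(\xi)=J(\xi')$, where $\xi'$ results from one machine step.
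- At a numeral, $J(\xi)$ is the content $i$ of register 2.
- At a call, let $h$ be the specified member of $\vec x$, or $\mathrm{out}_\sigma(\xi(\ell+i))$ with $i$ the content of register 2. Then
$$J(\xi)=v;\,J(\xi_{b+1+v}),\qquad\text{where }v=h\bigl(\lambda\vec z_1.J(\xi_1),\dots,\lambda\vec z_l.J(\xi_l)\bigr).$$

Here $\xi_q$ holds the initial configuration for child $q$, followed by the local entries of $\xi$. For $q\le b$, the encoded variables $\vec z_q$ are inserted in front of those entries. All these operations use only finite case distinctions and addition or subtraction of constants. So $J$ needs one $\mu$, of type $\rho(T)$.

Suppose $\xi$ represents $\nu$. Each recursive call is made on a representation of $\nu$ or of the appropriate child. By induction on $k$, the $k$th approximant of $J$ at $\xi$ is therefore below the value of $\nu$. Conversely, $J(\xi)$ is above the value of each finite approximant of $\nu$, by induction on that approximant: unless it is $\bot$, the machine halts, and finitely many unfoldings lead to one of the last two clauses.

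By (M1) and (M3), $J(\xi)$ is the value of $\nu$. The universal term is $\lambda p\,\vec x.\,J(\xi)$, with $\xi$ holding the initial configuration for $(p,0)$.

If $T$ has level 1 or 2, there are no local variables. Then $J$ can have type $N\to N$, take the coded name of a node, and compute the output of the machine by a subroutine. All partial recursive functions are definable from $\mathbf Y_{N\to N}$, because primitive recursion and minimization each recurse on one argument and leave the parameters free. The verification is the same. ∎

### 5.2 A functional that needs $\rho(T)$

Fix any type $\delta=D\to N$, and put $T_\delta=((\delta\to N)\to N)\to N$. We construct a functional of this type that must keep arbitrarily many unevaluated arguments of type $\delta$.

**Lemma 5.2.** *There are definable maps $\langle-,-\rangle:(N,D)\to\delta$, $\pi_0:\delta\to N$ and $\pi_1:\delta\to D$ such that*
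$$\pi_0\langle i,\vec w\rangle=i,\qquad\pi_1\langle i,\vec w\rangle=\vec w,\qquad\pi_0(c_m)=m,\qquad\pi_0(\bot)=\bot .$$

*Proof.* If $D$ is empty, use identities. Otherwise let $\sigma=C\to N$ be a largest member of $D$. Encode $(i,\vec w)$ in $N\to\sigma$ as the sequence whose entry 0 is constantly $i$ and whose subsequent entries encode $\vec w$. Since $|C|+1\le|D|$, there is a retraction $(s,r):(N,C)\lhd D$, which induces $(N\to\sigma)\lhd\delta$. The resulting first projection is $\pi_0(y)=y(s(0,\vec\bot))$, which has the stated properties. ∎

For a number $n$ and variables $F:(\delta\to N)\to N$ and $x_1,\dots,x_n:\delta$, put
$$k_{\vec x}=\lambda y.\ \text{if }1\le\pi_0y\le n\text{ then }x_{\pi_0y}(\pi_1y)\text{ else }n+1,$$
$$V_n=F(k_{\vec x}),\qquad V_{j-1}=F\bigl(\lambda x_j.\,(V_j;j)\bigr)\quad(1\le j\le n).$$
Define $\Psi:T_\delta$ by letting $\Psi(F)$ first compute $n=F(c_0)$ and then return $V_0$. This is PCF-definable, by a recursion on $j$ that keeps $x_1,\dots,x_j$ in a sequence of type $N\to\delta$.

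We test $\Psi$ on functionals that identify their argument by applying it to a constant $c_d$. Fix $n\ge1$, and let $x_0$ stand for $\bot$. For $d\in\{n+1,n+2\}$ and points $\vec x$ and $t:(\delta\to N)\to N$, put
$$F_{d,\vec x,t}(k)=\text{let }j=k(c_d)\text{ in }\bigl(\text{if }j\le n\text{ then }k(x_j)\text{ else }t(k)\bigr);\,n .$$
Note that $F_{d,\vec x,t}\sqsubseteq c_n$ and $F_{d,\vec x,t}(c_0)=n$. Having two choices of $d$ will prevent a program from using $c_d$ in place of some $x_j$.

The triple $(d,\vec x,t)$ determines an environment for $F,\vec x$. Call it *good* if $t(k_{\vec y}){\downarrow}$ for every $\vec y$ with all $y_j\in\{c_d,x_j\}$. For example, $(d,\vec\bot,c_0)$ is good.

In a good environment $\Psi(F)$ converges. Indeed $k_{\vec y}(c_d)=n+1$, so $V_n$ converges at each such $\vec y$. If $V_j$ converges at all such $y_1,\dots,y_j$, then the argument of $F$ in $V_{j-1}$ returns $j$ at both $c_d$ and $x_j$. So $V_{j-1}$ converges at all such $y_1,\dots,y_{j-1}$.

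**Lemma 5.3 (Extraction Lemma).** *Let $\lambda F.W$ be a normal term, possibly with oracles, that denotes $\Psi$. For each $n\ge1$ there are a call $F(P)$ in $W$ and a substitution $\theta$ on the $\lambda$-variables of $W$ in scope there, with free variables among $F,x_1,\dots,x_n$, such that*
$$(P^*\theta)[c_n/F]\,(\langle i,\vec w\rangle)\sqsupseteq x_i(\vec w)\qquad\text{for all }\vec x,\vec w\text{ and }1\le i\le n .$$

*Proof.* Write $\bar R$ for $R[c_n/F]$. Evaluate $W$ with the additional rule
$$E[F(R)]\to E[R(x_j);n]\qquad\text{if }\bar R(\bot)\text{ has a value }j\le n\text{ at }\vec x=\vec\bot.\tag{5}$$

*Every term reached converges in every good environment.* This holds for $W$, and ordinary steps preserve values. When (5) applies, monotonicity gives $R\sqsubseteq\bar R=c_j$ in every good environment. Since $F(R)$ converges, $R(c_d)=j$, and hence $F(R)$ has the value of $R(x_j);n$.

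*The evaluation is finite.* Substitute $\bot$ for $\vec x$, and substitute for $F$ the closed term
$$\lambda k.\ \text{if }k(c_{n+1})\le n\text{ then }(k(\bot);n)\text{ else }n .$$
This is the good environment $(n+1,\vec\bot,c_0)$. By the previous paragraph and (M2), each use of (5) becomes a non-empty sequence of ordinary steps. So our evaluation becomes part of that of a convergent closed program.

*It stops at a call $F(R)$ to which (5) does not apply.* Convergence in $(n+1,\vec\bot,c_0)$ excludes stopping at $\bot$, at an undefined oracle value, or at a call of some $x_j$. To exclude a numeral, take $F=\lambda k.(k(\bot);n)$ and $\vec x=\vec\bot$. In this environment every step, including (5), preserves values. But $\Psi(F)$ diverges, because $k_{\vec\bot}(\bot)=\bot$.

For this final call, $F(R)$ converges in every good environment, and so does $F(\bar R)$ by monotonicity. Fix either value of $d$. In the environment $(d,\vec\bot,c_0)$, the term $\bar R(c_d)$ has some value $j$. If $j\le n$, then $\bar R(\bot)$ also converges, necessarily to $j$, and (5) would apply. So $\bar R(c_d)>n$ at $\vec x=\vec\bot$, and hence at every $\vec x$. Consequently
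$$t(\bar R){\downarrow}\quad\text{in every good environment }(d,\vec x,t).$$

Now suppose $x_i(\vec w)=m$, and take $t(k)=[k(\langle i,\vec w\rangle)\in\{m,d\}]$. The triple $(d,\vec x,t)$ is good, since $k_{\vec y}(\langle i,\vec w\rangle)=y_i(\vec w)$. Thus $\bar R(\langle i,\vec w\rangle)\in\{m,d\}$. This holds for both values of $d$, and $\bar R$ does not depend on $d$. Hence $\bar R(\langle i,\vec w\rangle)=m$.

Finally, rule (5) only moves an operand that lies under no binder, so the proof of the Instance Lemma applies unchanged. It gives $R=P^*\theta$. ∎

**Proposition 5.4.** *The functional $\Psi$ has no definition, even with oracles, in which every recursion type $\tau$ satisfies $|\tau|<|(N\to\delta)\to N|$.*

*Proof.* Let $\lambda F.W$ be such a definition, in normal form. A recursion type $C\to N$ has $|C|<\omega^{|D|+1}$, so every member of $C$ has ordinal at most $\omega^{|D|}=|\delta|$. By Lemma 2.1, the type of every $\lambda$-variable bound in $W$ has ordinal at most $|\delta|$.

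Choose $n$ greater than the number of these variables, and apply the Extraction Lemma. Let $\vec z:B$ be the variables on which $\theta$ acts, and put
$$s(\vec x)=\theta(\vec z)[c_n/F],\qquad r_i(\vec z,\vec w)=P^*[c_n/F]\,(\langle i,\vec w\rangle).$$
Then $r_i(s(\vec x),\vec w)\sqsupseteq x_i(\vec w)$, so $s$ is a faithful map from $n$ copies of $\delta$ to $B$. Proposition 3.4 gives
$$|\delta|\cdot n\le|B|\le|\delta|\cdot(n-1),$$
which is impossible. ∎

### 5.3 Main Results

**Theorem 5.5 (Optimal Universality Theorem).** *For a type $T\ne N$ and a set of types $\mathcal S$, the following are equivalent.*

1. *$T$ has a universal term in $\mathrm{PCF}[\mathcal S]$.*
2. *Every recursive strategy on $T$ is definable in $\mathrm{PCF}[\mathcal S]$.*
3. *Some $\tau\in\mathcal S$ has $|\tau|\ge|\rho(T)|$.*

*If $T$ has level at least 3, the universal term needs only one occurrence of $\mathbf Y$. In that case there is also a single recursive strategy on $T$ which is undefinable, even with oracles, whenever 3 fails.*

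*Proof.* Proposition 5.1 and Corollary 3.2 show that 3 implies 1, with one occurrence of $\mathbf Y$ at levels $\ge3$. Clearly 1 implies 2. Suppose that 3 fails.

Let $T$ have level at least 3, with $\delta$ a largest type at depth 3. Then $|T_\delta|=\omega^{\omega^{\omega^{|\delta|}}}\le|T|$, so there is a retraction $(s,r):T_\delta\lhd T$. The point $s(\Psi)$ is PCF-definable, and so comes from a recursive strategy. A definition of it in $\mathrm{PCF}[\mathcal S]$ with oracles would give one of $\Psi=r(s(\Psi))$, contrary to Proposition 5.4.

Let $T$ have level 1 or 2. Then $\mathcal S\subseteq\{N\}$, and recursion can be eliminated because $\mathbf Y_Nh=h(\bot)$. By induction on normal forms, a recursion-free term of type $N\to N$ is, for all large $x$, undefined, constant, or equal to $x+k$ for a fixed integer $k$. So doubling is not definable. Since $(N\to N)\lhd T$, statement 2 fails. ∎

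**Corollary 5.6.** *Recursion at levels $\le1$ defines all recursive strategies on $T$ if and only if $T$ has level at most 2. For $k\ge2$, recursion at levels $\le k$ does so if and only if $T$ has level at most $k+2$.*

*Proof.* If $T$ has level $n\ge3$, then $\delta$ has level $n-3$, so $\rho(T)$ has level $\max(2,n-2)$. Apply Theorem 5.5; the case $T=N$ is trivial. ∎

Theorem 4.3 compares the fragments over all types at once, and Theorem 5.5 locates the point at which they stop growing at a fixed type $T$. We have not determined whether every step below that point is already strict at $T$ itself.
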